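\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\BB}[1]{\mathbb{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Scalability of Precoding-Based Alignment for Many Unicast Sessions: A Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $K$ unicast sessions that share a linear medium, either a network running random linear network coding or a wireless interference channel, and that precode over $L$ distinct states of the medium. When $L$ is unlimited, interference alignment gives a sum rate of $K/2$. Known schemes need $L$ exponential in $K^2$ to obtain a sum rate proportional to $K$, but known upper bounds did not exclude such rates at polynomial $L$. We prove that, for generic real or complex gains, every linear scheme has sum rate at most $9\sqrt K+4\sqrt{\ln L}$, however often each state is reused. Thus the rate per session is $O(1/\sqrt K)$ for all $L\le e^K$. For $L\ge e^K$, we show that the optimal sum rate has order exactly $\min\{K,\sqrt{\ln L}\}$. Under phase fading, we prove corresponding bounds at every signal-to-noise ratio, so approximate alignment meets the same barrier. The upper bound also holds for networks with algebraically independent interference transfer functions, over fields of large characteristic. The proof uses two matrix properties, which reduce the problem to a spectral norm computation.
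\end{abstract}

\section{Introduction}
Linear network coding solves the single-session multicast problem \cite{KM,Ho}, but no comparable design method is known for multiple unicast sessions. Precoding-based network alignment (PBNA), proposed by Das et al. \cite{Das}, is one candidate. Interior nodes code at random, so that the network behaves like an interference channel, and the senders apply the alignment scheme of Cadambe and Jafar \cite{CJ}. For three sessions with min-cut one, Meng et al. \cite{Meng} reduced the feasibility of PBNA to a few conditions that can be tested efficiently.

The larger promise of alignment concerns many sessions. Time sharing gives each of $K$ sessions a rate of $1/K$, whereas alignment gives each a rate close to $1/2$. To do so, it precodes over a large number $L$ of states, i.e., coding vectors in a network or fading realizations in a wireless channel. This number is called the \emph{diversity}. The scheme of \cite{CJ} uses $L=K^{O(K^2)}$. \"Ozg\"ur and Tse \cite{OT} obtained a sum rate proportional to $K$ under phase fading with $L=2^{O(K^2)}$. Ergodic alignment and its refinements \cite{Nazer,JAP} also need diversity exponential in $K^2$ for a constant rate per session. Whether the exponential cost is inherent is a basic question about alignment, stated explicitly in \cite{LO}.

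Upper bounds have lagged far behind. Bresler and Tse \cite{BT} solved the case $K=3$. For $K\ge4$, Li and \"Ozg\"ur \cite{LO} showed that the relative gap to $K/2$ is at least of order $L^{-1/2}$, and of order $L^{-1/4}$ in a certain range. Their bounds never fall below $0.45K$. Sun and Luo \cite{SL} proved an $O(\sqrt K)$ bound when every sender has a single stream, but this restriction excludes the schemes of \cite{CJ,OT}.

This paper contains three results. First, we bound the sum rate of every linear scheme on a given complex channel by a spectral quantity computed from the cross gains. The bound allows unequal rates, any block length and imperfect alignment. Second, we deduce that the sum rate is $O(\sqrt K+\sqrt{\ln L})$ for generic gains, with an analogous bound at every power level for random phases. Both bounds are tight up to an absolute constant when $L\ge e^K$. Third, we carry the generic bound over to PBNA.

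The results have three limits. For $L$ much smaller than $e^K$, we do not close the gap between $\sqrt{\ln L}$ and $\sqrt K$. The network result does not cover the fields $\BB{F}_{2^m}$ used in \cite{Meng}. Finally, we treat linear precoding, and not signal-level schemes such as real interference alignment \cite{Mot}.

Section II defines the model and Section III states the results. Section IV establishes the two matrix properties, and Section V derives the theorems from them. Section VI evaluates the bound in concrete cases, and Section VII concludes. The appendices contain a random matrix estimate and the achievability proofs.

\section{Problem Formulation}
There are $K\ge2$ sessions, and session $i$ has sender $s_i$ and receiver $d_i$. In one use of the medium, $s_j$ emits a symbol $X_j$ and $d_i$ observes $\sum_j h_{ij}X_j$. We call $h_{ii}$ a \emph{direct} gain and $h_{ij}$, $i\ne j$, a \emph{cross} gain.

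In the network model of \cite{Das,Meng}, the medium is a directed acyclic graph, to which each sender and receiver is attached by one unit-capacity edge. The gain is the transfer function $m_{ij}(\B x)$. Here $\B x$ is the vector of coding coefficients, and $m_{ij}$ is the sum, over all paths from $s_j$ to $d_i$, of the product of the coefficients on the path \cite{KM}. In the wireless model, the gains are real or complex numbers.

The medium takes $L$ states, and each state is used $T$ times. Let $h^l_{ij}$ be the gain in state $l$, let $\B h=(h^l_{ij})$, and put $n=LT$. All terminals know $\B h$ in advance. Over the $n$ uses, $d_i$ observes
\begin{align*}
\B Z_i=\sum_{j=1}^K\B M_{ij}\B X_j,\quad
\B M_{ij}=\mathrm{diag}(h^1_{ij},\dots,h^L_{ij})\otimes\B I_T .
\end{align*}
The setting of \cite{CJ,Das,Meng} is $T=1$.

\emph{Exact alignment.} Sender $s_j$ uses an $n\times k_j$ precoding matrix $\B V_j$. The scheme is \emph{decodable} if, for each $i$, the matrix $\B M_{ii}\B V_i$ has rank $k_i$ and
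\begin{align*}
\mathrm{span}(\B M_{ii}\B V_i)\cap\sum_{j\ne i}\mathrm{span}(\B M_{ij}\B V_j)=\{\B 0\}.
\end{align*}
No structure is imposed on the $\B V_j$. Let $D(\B h,T)$ be the maximum of $\frac1n\sum_jk_j$ over decodable schemes. This is the sum rate of PBNA in a network, and the linear sum degrees of freedom in a wireless channel.

\emph{Approximate alignment.} For complex gains, we also add unit-variance complex Gaussian noise at each receiver. Sender $s_j$ uses Gaussian codewords with covariance $\B S_j\succeq0$, and receivers treat the remaining interference as noise. Write $\B S=(\B S_1,\dots,\B S_K)$ and
\begin{align*}
\B N_i&=\B I+\sum\nolimits_{j\ne i}\B M_{ij}\B S_j\B M_{ij}^*,\\
\B Y_i&=\B N_i+\B M_{ii}\B S_i\B M_{ii}^*,\\
F(\B S)&=\sum\nolimits_i(\ln\det\B Y_i-\ln\det\B N_i).
\end{align*}
Let $R(\B h,T,\rho)$ be the maximum of $F(\B S)/n$ subject to $\sum_j\tr\B S_j\le n\rho$. This is the best sum rate, in nats per use, at total power $\rho$. An upper bound with $\rho=Kp$ applies in particular when each sender has power $p$.

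If $\B S_i=\B W_i\B W_i^*$, the $i$th term of $F$ equals
\begin{align}
\ln\det(\B I+\B W_i^*\B M_{ii}^*\B N_i^{-1}\B M_{ii}\B W_i).\label{eq_term}
\end{align}
If $\B\Pi$ is an orthogonal projection that annihilates the interference at $d_i$, then $\B\Pi\preceq\B N_i^{-1}\preceq\B I$. Replacing $\B N_i^{-1}$ in (\ref{eq_term}) by $\B\Pi$ or $\B I$ therefore gives a lower or an upper bound. In particular, when all $|h^l_{ii}|\le1$, concavity of the logarithm gives
\begin{align}
R(\B h,T,\rho)\le K\ln(1+\rho/K)\le\rho.\label{eq_trivial}
\end{align}

Finally, for states $l,l'$, define the $K\times K$ matrix $\B A^{ll'}$ by
\begin{align*}
A^{ll'}_{ij}=h^l_{ij}\,\overline{h^{l'}_{ij}}\quad(i\ne j),\qquad A^{ll'}_{ii}=0 .
\end{align*}
Let $\B J$ be the all-ones matrix and $\|\cdot\|$ the spectral norm. For $\theta>0$, put
\begin{align}
\lambda_\theta(\B h)=\frac1\theta\max_{l,l'}\big\|\B A^{ll'}-\theta\,\delta_{ll'}\B J\big\|.\label{eq_lambda}
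\end{align}
One should think of $\theta$ as the average power of a cross gain. The quantity $\lambda_\theta$ is small when interference is evenly spread in each state and different states are uncorrelated across the links. The diagonal entries show that $\lambda_\theta\ge1$.

\section{Overview of Main Results}
We begin with a bound for a given channel, and then turn to typical channels and to networks.

\subsection{Arbitrary Gains}
\begin{theorem}\label{th_spectral}
Let $\B h$ be complex, let $\theta>0$, and put $\lambda=\lambda_\theta(\B h)$. Then $D(\B h,T)\le\lambda$ for every $T$. If all $|h^l_{ii}|\le1$, then for every $T$ and $\rho>0$,
\begin{align*}
R(\B h,T,\rho)\le\lambda\ln(1+\rho/\lambda)+\lambda+2\sqrt{K/\theta}.
\end{align*}
\end{theorem}

\subsection{Generic and Random Gains}
Define
\begin{align*}
\Lambda&=9\sqrt K+4\sqrt{\ln L},\\
\kappa&=\max\big\{1,\ \min\{K,\lfloor\sqrt{\log_4L}\rfloor\}\big\}.
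\end{align*}

\begin{theorem}[The Main Theorem]\label{th_main}
Let $K\ge2$ and $L\ge1$.

(a) For Lebesgue-almost every real or complex $\B h$, and every $T$,
\begin{align*}
\kappa/8\le D(\B h,T)\le\Lambda .
\end{align*}

(b) Let the gains be independent and uniform on the unit circle. With probability at least $1-e^{-K}$, simultaneously for all $T$ and $\rho>0$,
\begin{align*}
R(\B h,T,\rho)\le3\Lambda\ln(1+\rho/\Lambda).
\end{align*}
Moreover, $\BB E\,R(\B h,T,\rho)\ge\frac{\kappa}{160}\ln(1+\rho/\kappa)$.
\end{theorem}

For $L\le e^K$, part (a) limits the average rate per session to $13/\sqrt K$. For larger $L$, the upper and lower bounds have the same order.

\begin{corollary}\label{cor_tight}
Take $D$ as in part (a) and $R$ as in part (b).
\begin{enumerate}
\item Let $L\ge e^K$ and $\sigma=\min\{K,\sqrt{\ln L}\}$. Then $D=\Theta(\sigma)$ and $\BB E R=\Theta(\sigma\ln(1+\rho/\sigma))$, with absolute constants.
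\item Fix $\epsilon>0$. For $10\sqrt K\le r\le(\frac12-\epsilon)K$, the least $L$ that gives $D\ge r$ is $\exp(\Theta(r^2))$.
\item Fix $\alpha,p>0$. There is $c>0$ such that, for large $K$, $\BB E R(\B h,T,Kp)\ge\alpha K$ requires $L\ge\exp(cK^2)$.
\end{enumerate}
\end{corollary}

\subsection{Networks}
\begin{theorem}\label{th_network}
Suppose the transfer functions $m_{ij}(\B x)$, $i\ne j$, are algebraically independent over $\BB Q$. For each $L$ and $T$, there are constants $p_0$ and $c$, depending also on the network, with the following property. If $\BB F_q$ has characteristic above $p_0$ and the $L$ coding vectors are chosen independently and uniformly, then with probability at least $1-c/q$, every decodable scheme has sum rate at most $\Lambda$.
\end{theorem}

The hypothesis holds, for instance, if the interior of the network contains edge-disjoint paths from $s_j$ to $d_i$ for all $i\ne j$. To see this, set all coefficients off these paths to zero.

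The obstacle to a converse is that precoding matrices can be arbitrarily ill-conditioned, so dimensions say little about angles. The Balance Property removes this obstacle. It shows that, at a rate-maximizing solution, the senders and the receivers load every state in the same way. The Mixing Property shows that such a configuration leaks interference once its size exceeds $\lambda_\theta$.

This plan, a normalization followed by a spectral estimate, parallels Forster's lower bound on sign rank \cite{Forster}. The balance condition is of Kempf--Ness type \cite{KN}, and the spectral step is a matrix version of the expander mixing argument \cite{AC}.

\section{Two Matrix Properties}
All gains in this section are complex. We divide an $n\times n$ matrix $\B P$ into $T\times T$ blocks $\B P[l,l']$.

A \emph{balanced family} consists of Hermitian $n\times n$ matrices $\B P_1,\dots,\B P_K$ and $\B Q_1,\dots,\B Q_K$ such that
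\begin{align}
&0\preceq\B P_j\preceq\B I,\qquad0\preceq\B Q_i\preceq\B I,\label{eq_contr}\\
&\sum\nolimits_j\B P_j[l,l]=\sum\nolimits_i\B Q_i[l,l]\quad\text{for every }l.\label{eq_bal}
\end{align}
Its \emph{size} is $s=\frac1n\sum_j\tr\B P_j=\frac1n\sum_i\tr\B Q_i$. Its \emph{leakage} on $\B h$ is
\begin{align*}
\C L=\sum_{i\ne j}\tr(\B Q_i\B M_{ij}\B P_j\B M_{ij}^*)\ \ge0 .
\end{align*}
When $\B P_j$ and $\B Q_i$ project onto signal and receive spaces, this is the interference leakage of \cite{GCJ}. The set of balanced families is compact and does not depend on $\B h$.

\subsection{Balance Property}
We charge a price $\mu>0$ for power and define
\begin{align}
G(\mu)=\max_{\B S_1,\dots,\B S_K\succeq0}\Big(F(\B S)-\mu\sum\nolimits_j\tr\B S_j\Big).\label{eq_G}
\end{align}
By (\ref{eq_term}), $F$ grows at most logarithmically in the power, so the maximum is attained. The matrices $\B Q_i$ in the next lemma are familiar as dual covariances in forward--reverse link duality \cite{Liu}.

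\begin{lemma}[Balance Property]\label{lemma_balance}
Let $\B S$ attain the maximum in (\ref{eq_G}). Then
\begin{align*}
\B P_j=\mu\B S_j,\qquad\B Q_i=\B N_i^{-1}-\B Y_i^{-1}
\end{align*}
form a balanced family with leakage at most $\mu Kn$.
\end{lemma}
\begin{IEEEproof}
Since $\B I\preceq\B N_i\preceq\B Y_i$, we have $0\preceq\B Q_i\preceq\B N_i^{-1}\preceq\B I$.

Next we vary one sender. The gradient of the objective with respect to $\B S_j$ is
\begin{align*}
\B\Gamma_j=\B M_{jj}^*\B Y_j^{-1}\B M_{jj}-\sum_{i\ne j}\B M_{ij}^*\B Q_i\B M_{ij}-\mu\B I .
\end{align*}
For any Hermitian $\B E$, the matrix $\B S_j+t\B S_j\B E\B S_j$ is positive semidefinite for small real $t$ of either sign. Optimality thus gives $\B S_j\B\Gamma_j\B S_j=\B 0$, and hence
\begin{align*}
\mu\B S_j^2\preceq\B S_j\B M_{jj}^*\B Y_j^{-1}\B M_{jj}\B S_j\preceq\B S_j .
\end{align*}
For the last inequality, put $\B B=\B M_{jj}\B S_j^{1/2}$ and note that $\B B\B B^*\preceq\B Y_j$ implies $\B B^*\B Y_j^{-1}\B B\preceq\B I$. Therefore $\B P_j^2\preceq\B P_j$, which completes (\ref{eq_contr}).

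Now we vary all senders together. Let $\B E$ be Hermitian and block diagonal, and replace every $\B S_j$ by $e^{t\B E}\B S_je^{t\B E}$. The matrix $e^{t\B E}$ commutes with every $\B M_{ij}$. Hence $\B N_i$ becomes
\begin{align*}
e^{t\B E}\big(\B N_i-\B I+e^{-2t\B E}\big)e^{t\B E},
\end{align*}
and $\B Y_i$ changes in the same way. The outer factors cancel in $\ln\det\B Y_i-\ln\det\B N_i$. The derivative of the objective at $t=0$ is therefore
\begin{align*}
2\sum\nolimits_i\tr(\B E\B Q_i)-2\sum\nolimits_j\tr(\B E\B P_j).
\end{align*}
It vanishes for every such $\B E$, which is (\ref{eq_bal}).

Finally,
\begin{align*}
\C L=\mu\sum_i\tr\big(\B Q_i(\B N_i-\B I)\big)\le\mu\sum_i\tr(\B N_i^{-1}\B N_i),
\end{align*}
and the right side equals $\mu Kn$.
\end{IEEEproof}

Choose a maximizer for each $\mu$, and let $s(\mu)$ be the size of the resulting family. These sizes determine the rate.

\begin{lemma}\label{lemma_size}
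For $0<\mu<\mu'$,
\begin{align}
G(\mu)-G(\mu')=n\int_\mu^{\mu'}s(u)\,\frac{du}u .\label{eq_int}
\end{align}
Moreover, there is a balanced family with zero leakage on $\B h$ and size at least $D(\B h,T)$.
\end{lemma}
\begin{IEEEproof}
The function $G$ is a finite maximum of affine functions of $\mu$, so it is convex on $(0,\infty)$. The maximizer at $u$ supplies the subgradient $-\sum_j\tr\B S_j=-ns(u)/u$. A finite convex function on an open interval is the integral of any selection of its subgradients. This gives (\ref{eq_int}).

Take a decodable scheme with $\sum_jk_j=nD$, where $D=D(\B h,T)$, and set $\B S_j=\mu^{-1}\B V_j\B V_j^*$. The power term in (\ref{eq_G}) is then independent of $\mu$. Let $\B\Pi_i$ project onto the orthogonal complement of the interference space at $d_i$. By decodability, $\B V_i^*\B M_{ii}^*\B\Pi_i\B M_{ii}\B V_i$ is positive definite. So (\ref{eq_term}) gives
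\begin{align*}
G(\mu)\ge nD\ln(1/\mu)-O(1)\qquad(\mu\to0).
\end{align*}
By (\ref{eq_int}), $\limsup_{u\to0}s(u)\ge D$. The leakage at price $u$ is at most $uKn$, which tends to zero. A suitable convergent subsequence of these families therefore has the required limit.
\end{IEEEproof}

\subsection{Mixing Property}
\begin{lemma}[Mixing Property]\label{lemma_mix}
For every $\B h$ and $\theta>0$, a balanced family of size $s$ has leakage
\begin{align*}
\C L\ge\theta\,n\,s\,\big(s-\lambda_\theta(\B h)\big).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Write $\langle\B X,\B X'\rangle=\tr(\B X^*\B X')$, let $\|\cdot\|_F$ be the associated norm, and put $\lambda=\lambda_\theta(\B h)$. Expanding the trace in blocks gives
\begin{align*}
\C L=\sum_{l,l'}\sum_{i,j}A^{ll'}_{ij}\big\langle\B Q_i[l,l'],\B P_j[l,l']\big\rangle .
\end{align*}
Write $\B A^{ll'}=\theta\delta_{ll'}\B J+\B E^{ll'}$, so that $\|\B E^{ll'}\|\le\theta\lambda$. Split $\C L=\C L_1+\C L_2$ accordingly.

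Let $\B C$ be the $n\times n$ block diagonal matrix whose $l$th block is the common value in (\ref{eq_bal}). It is Hermitian with trace $ns$, so
\begin{align*}
\C L_1=\theta\tr\B C^2\ge\theta(\tr\B C)^2/n=\theta ns^2 .
\end{align*}

For $\C L_2$, define $a_{ll'},b_{ll'}\ge0$ by
\begin{align*}
a_{ll'}^2=\sum_i\|\B Q_i[l,l']\|_F^2,\qquad b_{ll'}^2=\sum_j\|\B P_j[l,l']\|_F^2 .
\end{align*}
The $(l,l')$ term of $\C L_2$ is the sesquilinear form of $\B E^{ll'}\otimes\B I_{T^2}$, evaluated on vectors of lengths $a_{ll'}$ and $b_{ll'}$. Its absolute value is at most $\theta\lambda a_{ll'}b_{ll'}$. By (\ref{eq_contr}),
\begin{align*}
\sum_{l,l'}a_{ll'}^2=\sum_i\tr\B Q_i^2\le\sum_i\tr\B Q_i=ns,
\end{align*}
and likewise $\sum_{l,l'}b_{ll'}^2\le ns$. The Cauchy--Schwarz inequality now gives $|\C L_2|\le\theta\lambda ns$.
\end{IEEEproof}

The sum over the $L^2$ pairs of states costs no factor of $L$. Diversity enters only through the maximum in (\ref{eq_lambda}), and $T$ does not enter at all.

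\section{Rate Limits of Precoding-Based Alignment}

\subsection{Arbitrary Gains}
\begin{IEEEproof}[Proof of Theorem \ref{th_spectral}]
Lemma \ref{lemma_size} gives a balanced family with zero leakage and size $s\ge D(\B h,T)$. By Lemma \ref{lemma_mix}, $s\le\lambda$.

Now assume $|h^l_{ii}|\le1$. Lemmas \ref{lemma_balance} and \ref{lemma_mix} give $s(u)(s(u)-\lambda)\le uK/\theta$, and hence
\begin{align*}
s(u)\le\lambda+\sqrt{uK/\theta}.
\end{align*}
By (\ref{eq_trivial}), $F(\B S)\le\sum_j\tr\B S_j$, so $G(1)=0$. For $0<\mu<1$, (\ref{eq_int}) then yields
\begin{align*}
R(\B h,T,\rho)&\le G(\mu)/n+\mu\rho\\
&\le\lambda\ln(1/\mu)+2\sqrt{K/\theta}+\mu\rho .
\end{align*}
Take $\mu=\lambda/(\lambda+\rho)$, for which $\mu\rho\le\lambda$.
\end{IEEEproof}

\subsection{Generic and Random Gains}
We first estimate $\lambda_1$ for random phases.

\begin{lemma}\label{lemma_norm}
Suppose all cross gains have modulus one, and that for each pair $l\ne l'$ the off-diagonal entries of $\B A^{ll'}$ are independent with mean zero. Then $\lambda_1(\B h)\le\Lambda$ with probability at least $1-e^{-K}$.
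\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app_norm}.
\end{IEEEproof}

Next we show that a single array with small $\lambda_\theta$ bounds the rate of almost every array. Decodability can be lost in a limit of channels, so we pass to the limit with balanced families instead.

\begin{lemma}\label{lemma_transfer}
Fix $K,L,T$, a complex array $\B h^\circ$ and $\theta>0$. There are a non-zero polynomial $\Phi$ in the cross gains, with integer coefficients, and a number $p_1$ such that
\begin{align}
\Phi(\B h)\ne0\ \Longrightarrow\ D(\B h,T)\le\lambda_\theta(\B h^\circ)\label{eq_transfer}
\end{align}
holds over $\BB R$, over $\BB C$, and over every field of characteristic above $p_1$.
\end{lemma}
\begin{IEEEproof}
Let $k$ be the least integer above $n\lambda_\theta(\B h^\circ)$. Let $\C X$ be the set of complex cross-gain arrays for which some choice of direct gains admits a decodable scheme with $\sum_jk_j\ge k$. Let $\C Z$ be the set of cross-gain arrays on which some balanced family of size at least $k/n$ has zero leakage.

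By Lemma \ref{lemma_size}, $\C X\subseteq\C Z$. The set $\C Z$ is closed in the Euclidean topology, since leakage is continuous and balanced families form a compact set. By Lemma \ref{lemma_mix}, the cross gains of $\B h^\circ$ lie outside $\C Z$. Hence $\C X$ is not dense.

Decodability is a condition on ranks, and there are finitely many choices of $(k_1,\dots,k_K)$. So $\C X$ is defined by a first-order formula in the language of rings. By quantifier elimination for algebraically closed fields \cite{Marker}, it is a finite union of non-empty sets of the form
\begin{align*}
\{f_1=\dots=f_r=0,\ g\ne0\},
\end{align*}
where all polynomials have integer coefficients. Each of these sets has some $f_a$ that is not identically zero, since otherwise it would be dense. Let $\Phi$ be the product of one such polynomial from each set, with $\Phi=1$ if $\C X$ is empty. Then (\ref{eq_transfer}) holds over $\BB C$.

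For this $\Phi$ and $k$, statement (\ref{eq_transfer}) is a first-order sentence. A sentence true in $\BB C$ is true in every algebraically closed field of sufficiently large characteristic \cite{Marker}. Finally, a decodable scheme remains decodable over an extension field, so (\ref{eq_transfer}) passes to subfields.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the Main Theorem]
The lower bounds are proved in Appendix \ref{app_ach}.

For (a), Lemma \ref{lemma_norm} supplies an array $\B h^\circ$ with $\lambda_1(\B h^\circ)\le\Lambda$. Apply Lemma \ref{lemma_transfer} for each $T$. The zero sets of the countably many resulting polynomials have measure zero, in both the real and the complex case.

For (b), suppose $\lambda_1(\B h)\le\Lambda$, which has probability at least $1-e^{-K}$. The function
\begin{align*}
\phi(x)=x\ln(1+\rho/x)
\end{align*}
is increasing, and $2\sqrt K\le2\Lambda/9$. So Theorem \ref{th_spectral} gives $R\le\phi(\Lambda)+11\Lambda/9$. If $\rho\ge\Lambda$, then $\phi(\Lambda)\ge\Lambda\ln2$, and $R\le3\phi(\Lambda)$ follows. If $\rho<\Lambda$, then (\ref{eq_trivial}) gives $R\le\rho\le\phi(\Lambda)/\ln2$.
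\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor_tight}]
We have $\phi(cx)\le c\phi(x)$ for $c\ge1$. By (\ref{eq_trivial}) and the Main Theorem,
\begin{align}
\BB ER\le3\phi(\Lambda)+e^{-K}\phi(K).\label{eq_mean}
\end{align}

1) The lower bounds follow from $\kappa\ge\sigma/3$. If $\sigma=K$, the upper bounds are $D\le K$ and $R\le\phi(K)$. Otherwise $\Lambda\le13\sigma$, and in (\ref{eq_mean}) we have $e^{-K}\phi(K)\le\phi(1)\le\phi(\sigma)$.

2) If $10\sqrt K\le r\le\Lambda$, then $\sqrt{\ln L}\ge r/40$. The matching construction is in Appendix \ref{app_ach}.

3) Put $x=\Lambda/K$. For large $K$, (\ref{eq_mean}) forces $3x\ln(1+p/x)\ge\alpha/2$. Hence $x$ is at least a positive constant depending on $\alpha$ and $p$, which gives $\ln L\ge cK^2$.
\end{IEEEproof}

\subsection{Networks}
\begin{IEEEproof}[Proof of Theorem \ref{th_network}]
Take $\Phi$ and $p_1$ from Lemma \ref{lemma_transfer}, with $\lambda_1(\B h^\circ)\le\Lambda$. Substitute $h^l_{ij}=m_{ij}(\B x^l)$ into $\Phi$. The vectors $\B x^1,\dots,\B x^L$ consist of disjoint variables, so the substituted polynomials are algebraically independent. The result is therefore a non-zero integer polynomial $\Psi(\B x^1,\dots,\B x^L)$.

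Choose $p_0\ge p_1$ larger than the absolute value of a non-zero coefficient of $\Psi$. In characteristic above $p_0$, $\Psi$ remains non-zero. By the Schwartz--Zippel lemma, it vanishes at a uniform point with probability at most $(\deg\Psi)/q$. At all other points, (\ref{eq_transfer}) applies.
\end{IEEEproof}

\section{Evaluating the Bound}
For a given channel, $\lambda_\theta(\B h)$ is the largest of $L^2$ spectral norms of $K\times K$ matrices, divided by $\theta$. One computation covers all $T$. For generic channels, Lemma \ref{lemma_transfer} lets us choose the array freely, and an algebraic choice gives good constants.

\begin{corollary}\label{cor_weil}
Let $K$ be prime and $L\le K^r$ for an integer $r\ge1$. For almost every real or complex $\B h$ and every $T$, we have $D(\B h,T)\le1+r\sqrt K$.
\end{corollary}
\begin{IEEEproof}
We may assume $r+1<K$, since otherwise the bound is at least $K$. Choose distinct polynomials $f_1,\dots,f_L$ over $\BB F_K$ of the form $a_2z^2+\dots+a_{r+1}z^{r+1}$. With $\omega$ a primitive complex $K$th root of unity, let $\B h^\circ$ have entries $\omega^{f_l(i-j)}$. Then $\B A^{ll}-\B J=-\B I$. For $l\ne l'$, the matrix $\B A^{ll'}+\B I$ is circulant, with eigenvalues
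\begin{align*}
\sum_{z\in\BB F_K}\omega^{f_l(z)-f_{l'}(z)+bz},\qquad b\in\BB F_K .
\end{align*}
Weil's bound \cite{Weil} states that such a sum, for a polynomial of degree $e$ with $1\le e<K$, has modulus at most $(e-1)\sqrt K$. Here $2\le e\le r+1$. Thus $\lambda_1(\B h^\circ)\le1+r\sqrt K$, and Lemma \ref{lemma_transfer} finishes the proof.
\end{IEEEproof}

\begin{example}
Let $K=101$, so that unlimited diversity gives a sum rate of $50.5$. With $L=100$, the generic sum rate is below $11.1$. With $L=10^4$, it is below $21.1$. The bounds of \cite{LO} exceed $50$ in both cases.
\end{example}

\begin{example}
Consider a line-of-sight channel, as in \cite{GTY}, used over $L$ subcarriers. Then $h^l_{ij}=\zeta^{l\tau_{ij}}$, where $\zeta$ is a primitive $L$th root of unity and $\tau_{ij}$ is the delay of the link. If the delays are independent and uniform on $\{0,\dots,L-1\}$, Lemma \ref{lemma_norm} applies. The upper bound in part (b) of the Main Theorem therefore holds, although the states are not independent.
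\end{example}

\begin{example}
The spectral bound does depend on the characteristic. Let $L=1$, and let $\B v_1,\dots,\B v_K$ be the $K=2^{T-1}$ vectors of odd weight in $\BB F_2^T$. Set $h_{ij}=1$ if $i=j$ or $\B v_i\cdot\B v_j=0$, and $h_{ij}=0$ otherwise. Over $\BB F_2$, sender $s_j$ can precode with $\B v_j$ and receiver $d_i$ can take the inner product with $\B v_i$. This gives a sum rate of $K/T$. Over $\BB C$, the matrix $2\B A^{11}-\B J$ is a submatrix of a Hadamard matrix of order $2K$. Theorem \ref{th_spectral} with $\theta=1/2$ then limits the sum rate to $\sqrt{2K}$.
\end{example}

\section{Conclusion}
For generic real or complex gains, linear precoding over $L$ states improves on time sharing by a factor of at most $9\sqrt K+4\sqrt{\ln L}$. Below the limit $K/2$, a gain $r$ well above $\sqrt K$ costs diversity $\exp(\Theta(r^2))$. Reusing states does not reduce this cost, and under phase fading neither does approximate alignment. Two questions remain open: whether the term $\sqrt K$ can be removed, and whether the generic bound holds in characteristic two.

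\appendices
\section{Proof of the Spectral Norm Estimate}\label{app_norm}
\begin{IEEEproof}[Proof of Lemma \ref{lemma_norm}]
We use the standard net argument \cite{Ver}. For $l=l'$, we have $\|\B A^{ll}-\B J\|=1$. Fix $l\ne l'$ and write $\B A=\B A^{ll'}$. The unit sphere of $\BB C^K$ has a $\frac14$-net $\C N$ with at most $9^{2K}$ points. Approximating a maximizing pair of unit vectors gives
\begin{align*}
\|\B A\|\le2\max_{\B x,\B y\in\C N}\mathrm{Re}(\B x^*\B A\B y).
\end{align*}
For fixed $\B x,\B y$, the quantity $\mathrm{Re}(\B x^*\B A\B y)$ is a sum of independent mean-zero terms, and the $(i,j)$ term is at most $|x_i||y_j|$ in absolute value. By Hoeffding's inequality, the sum exceeds $\Lambda/2$ with probability at most $e^{-\Lambda^2/8}$. Since $\Lambda^2\ge81K+16\ln L$, the total failure probability is at most
\begin{align*}
L^2\,9^{4K}e^{-\Lambda^2/8}\le e^{(4\ln9-81/8)K},
\end{align*}
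which is less than $e^{-K}$.
\end{IEEEproof}

\section{Proofs of the Lower Bounds}\label{app_ach}
We use the monomial precoders of \cite{CJ}. The observation that diversity $2^{O(K^2)}$ suffices for linear scaling at finite power is due to \cite{OT}. The proofs below give the precise forms stated in Section III. It is enough to take $T=1$, since a scheme can be repeated.

Activate $k\ge2$ sessions. They have $N=k(k-1)$ cross gains. For an integer $a\ge0$, put
\begin{align*}
m=\binom{N+a}{N},\quad m'=\binom{N+a+1}{N},
\end{align*}
so that $m'/m=1+N/(a+1)$. Consider a block of $L_0\ge m+m'$ states. Let the columns of the $L_0\times m$ matrix $\B V$ be the monomials of total degree at most $a$ in these cross gains, evaluated in each state. Define $\B V'$ in the same way for degree at most $a+1$. Every active sender uses $\B V$. The interference at each active receiver then lies in $\mathrm{span}(\B V')$.

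\subsection{Exact Alignment}
The $m+m'$ columns of $(\B M_{ii}\B V\ \ \B V')$ are evaluations of distinct monomials in the gains. A maximal minor of this matrix is a non-zero polynomial, because its expansion over permutations consists of distinct monomials. The scheme is therefore decodable for almost every $\B h$, at rate $m/L_0$ per active session.

For the Main Theorem, the case $\kappa=1$ is handled by a single session, in both (a) and (b). Otherwise take $k=\kappa$, $a=N$ and $L_0=4m$. Then $m'\le2m$ and
\begin{align*}
L_0\le4^{N+1}\le4^{\kappa^2}\le L.
\end{align*}
Disjoint blocks of $L_0$ states cover at least half of the states. Hence $D\ge\kappa/8$.

For part 2) of Corollary \ref{cor_tight}, take $k=\lceil r/(\frac12-\epsilon)\rceil\le K$, $a=\lceil N/\epsilon\rceil$ and $L=L_0=m+m'$. Each active session has rate
\begin{align*}
\frac1{2+N/(a+1)}\ge\frac12-\epsilon,
\end{align*}
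so $D\ge r$. The diversity is $L\le2^{N+a+2}=\exp(O(r^2))$.

\subsection{Approximate Alignment}
Let the gains be independent uniform phases, and again take $k=\kappa$, $a=N$ and $L_0=4m$. Put $p=\rho/\kappa$. On each block, every active sender uses the covariance $(p/m)\B V\B V^*$. Its trace is $pL_0$, so the power constraint holds.

Let $\B\Pi$ project onto the orthogonal complement of $\mathrm{span}(\B V')$. Its rank is at least $L_0/2$. By (\ref{eq_term}), session $i$ obtains at least $\ln\det(\B I+4p\B B)$ on this block, where
\begin{align*}
\B B=L_0^{-1}\B V^*\B M_{ii}^*\B\Pi\B M_{ii}\B V .
\end{align*}
The direct gains are independent of $\B V$ and $\B\Pi$. Averaging over them first gives $\BB E\tr\B B=m\,\BB E\tr\B\Pi/L_0\ge m/2$. Also $0\preceq\B B\preceq L_0^{-1}\B V^*\B V$, and distinct monomials in uniform phases are orthonormal. Thus
\begin{align*}
\BB E\tr\B B^2\le m+m(m-1)/L_0\le5m/4 .
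\end{align*}
Let $\xi$ be a uniformly chosen eigenvalue of the random matrix $\B B$. Then
\begin{align*}
\tfrac12\le\BB E\xi\le\tfrac14+\big(\tfrac54\Pr\{\xi>\tfrac14\}\big)^{1/2},
\end{align*}
so $\Pr\{\xi>\frac14\}\ge\frac1{20}$. The expected contribution of session $i$ on the block is at least $\frac m{20}\ln(1+p)=\frac{L_0}{80}\ln(1+p)$. Summing over the $\kappa$ sessions and over the blocks, which cover at least half of the states, gives $\BB ER\ge\frac\kappa{160}\ln(1+\rho/\kappa)$.

\end{document}
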